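# Scenario Submodular Cover via the largest greedy price

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grammel, Hellerstein, Kletenik and Lin proved that Scenario Submodular Cover has an $O(\log Qm)$-approximation, where $Q$ is the goal value and $m$ is the number of scenarios. We give a self-contained one-page proof, with the explicit ratio $4(H_Q+\log_2 m)$. It studies a single random variable, the largest price that the greedy algorithm pays during its run. The same argument gives their $O(\rho^{-1}\log Q)$ and $O(\log QW)$ bounds.

## 1. Introduction

### The problem

There are $n$ items with costs $c_i>0$, and a finite set $\Gamma$ of states. A *realization* is a vector $a\in\Gamma^n$. A *partial realization* $b$ gives the states of a set $\operatorname{dom}b$ of observed items. We write $a\succeq b$ if $a$ extends $b$, and $a|_P$ for the restriction of $a$ to $P$. For an unobserved item $i$, let $b+(i,\gamma)$ be $b$ with $i$ set to state $\gamma$.

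A utility $g$, given by an oracle, maps partial realizations to nonnegative integers, and $g(a)=Q$ for every $a\in\Gamma^n$. It is monotone and submodular: the gain $g(b+(i,\gamma))-g(b)$ is nonnegative, and it does not increase when $b$ is extended on other items.

A *strategy* is a decision tree that, on every $a\in\Gamma^n$, picks items and observes their states until $g=Q$. The input also contains a sample $S\subseteq\Gamma^n$ of size $m$, with positive integer weights $w$ summing to $W$. The realization $a$ is drawn from $S$ with probability $w(a)/W$. The goal is to minimize the expected cost of the items picked.

Fix an optimal strategy, let $C^*(a)$ be its cost on $a$, and put $\mathrm{OPT}=\mathbb E[C^*]$. Let $H_k=1+\frac12+\dots+\frac1k$, with $H_0=0$.

### Previous results

Grammel et al. [GHKL] proved the main theorem for this problem: it has a polynomial-time $O(\log Qm)$-approximation. Building on [CLS], they show that an algorithm called Mixed Greedy has ratio $O(\rho^{-1}\log Q)$, for a parameter $\rho$ defined in Section 3. They then run it on a modified utility. They also give an $O(\log QW)$-approximation through adaptive submodularity [GK].

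The simplest previous proof of the full theorem that I know is by Navidi, Kambadur and Nagarajan [NKN]. It treats the more general adaptive submodular ranking problem, and here gives the ratio $300(1+\ln Q+\log_2 m)$. Their algorithm is a single greedy rule. The analysis divides time into doubling windows and classifies the algorithm's states as good, okay or bad. It then bounds the gain in each window from both sides and solves a recurrence between non-completion probabilities.

Shorter analyses exist for related problems and special cases:

- Al-Thani, Cui and Nagarajan [ACN] obtain $4(1+\ln Q)$ for adaptive submodular utilities, replacing the recurrence by a double integral. Through the reduction in [GHKL], this gives $O(\log QW)$ but not $O(\log Qm)$.
- Zhuo and Nagarajan [ZN] use that method to obtain $8(1+\ln m)$ for the special case of optimal decision trees.
- Szyfelbein [Sz] obtains $7.3\log_2m$ for decision trees with equally likely hypotheses, by a reduction to budgeted maximum coverage. He also treats adaptive set cover.

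### What is new

**Theorem 1.** *For arbitrary costs, weights and finite state sets, the polynomial-time greedy algorithm of Section 2 has expected cost at most $4(H_Q+\log_2 m)\,\mathrm{OPT}$.*

The algorithm is that of [NKN]. The proof and the constant are new. If $\Theta$ is the largest price paid during a run, the whole proof is

$$\mathrm{ALG}\le (H_Q+\log_2m)\,\mathbb E[\Theta]\qquad\text{and}\qquad \mathbb E[\Theta]\le4\,\mathrm{OPT}.$$

We never ask where the greedy algorithm is at a given time, or whether it has finished. This removes the windows, the classification of states, and the recurrence or double integral. The proof uses no outside result.

Several ingredients are borrowed, and all are proved below. The progress bound in Step 1 and the comparison path in Step 3 come from [NKN], and similar paths appear in [CLS, GHKL]. Charging by prices, as in Step 2, is standard. The factor $2\times2$ in Step 4 is the one in the min-sum set cover analysis of [FLT], obtained here by the usual first-passage argument for maximal inequalities. The new idea is to pass through $\Theta$.

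Section 2 is the complete proof. Section 3 derives the other two ratios of [GHKL]. The appendix, which Theorem 1 does not need, shows that the method also proves their bounds for Mixed Greedy itself.

## 2. The algorithm and the proof

Put $r(b)=Q-g(b)$ and $S_b=\{a\in S:a\succeq b\}$. If $r(b)>0$, the *relative gain* of an unobserved item $i$ in state $\gamma$ is

$$u_b(i,\gamma)=\frac{r(b)-r(b+(i,\gamma))}{r(b)}.$$

We use submodularity only through the following fact:

$$a\succeq b\ \text{ and }\ g(a|_P)=Q\quad\Longrightarrow\quad\sum_{i\in P\setminus\operatorname{dom}b}u_b(i,a_i)\ge1.\tag{1}$$

Indeed, adding these items to $b$ one at a time raises $g$ by $r(b)$ in total, and each item gains at most what it would gain at $b$.

**The algorithm.** Let $b$ be the observations so far. If $r(b)=0$, stop. If $S_b=\emptyset$, which has probability zero, pick any unobserved item.

Otherwise, for each item $i$, let $\sigma^b_i$ be its most frequent state among the members of $S_b$, ignoring weights and breaking ties by a fixed rule. Thus $\sigma^b\in\Gamma^n$ and $\sigma^b\succeq b$. Define the *score* and the *price* by

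$$\delta_b(i,\gamma)=u_b(i,\gamma)+\mathbf 1[\gamma\ne\sigma^b_i],\qquad\quad \theta(b)=\min_{i\notin\operatorname{dom}b}\ \frac{c_i}{\mathbb E[\delta_b(i,a_i)\mid a\succeq b]}.\tag{2}$$

Pick the first item $i(b)$ attaining the minimum, observe it, and repeat. The price is finite, by (1) with $P$ the set of all items. There are at most $n$ steps, and each takes polynomial time.

**Proof of Theorem 1.** A *node* is a partial realization $b$ that the algorithm reaches with positive probability and at which it picks an item. The run on $a$ visits the node $b$ exactly when $a\succeq b$. Let $\Theta(a)$ be the largest price of a node visited on $a$, or $0$ if there is none. Let $\mathrm{ALG}$ be the expected cost, and put $L=H_Q+\log_2m$.

**Step 1. On every $a\in S$, the scores collected sum to at most $L$.**

A step that lowers the residual from $r$ to $r'$ has relative gain $(r-r')/r\le H_r-H_{r'}$. So the relative gains sum to at most $H_Q$. A step with $a_i\ne\sigma_i^b$ at least halves $|S_b|$. This set starts with $m$ members and always contains $a$, so there are at most $\log_2m$ such steps.

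**Step 2. $\mathrm{ALG}\le L\,\mathbb E[\Theta]$.**

By (2), the cost paid at a node is its price times its expected score. Summing over nodes and using Step 1,

$$\mathrm{ALG}=\sum_b\Pr[a\succeq b]\;c_{i(b)}=\mathbb E\Big[\sum_{b:\,a\succeq b}\theta(b)\,\delta_b\big(i(b),a_{i(b)}\big)\Big]\le L\,\mathbb E[\Theta].$$

**Step 3. For every node $b$ and every $t\ge0$, $\ \Pr[C^*\le t\mid a\succeq b]\le t/\theta(b)$.**

Run the optimal strategy on $\sigma^b$. Let $P$ be the longest initial segment of its picks that costs at most $t$. We claim that every $a\succeq b$ with $C^*(a)\le t$ satisfies

$$\sum_{i\in P\setminus\operatorname{dom}b}\delta_b(i,a_i)\ge1.$$

If $a_i\ne\sigma_i^b$ for some $i\in P$, then $i\notin\operatorname{dom}b$, and that term alone is at least $1$. Otherwise, on $a$ the optimal strategy also begins with $P$, and then makes the same decision as on $\sigma^b$. Another pick would take its cost above $t$, so it stops. Hence $g(a|_P)=Q$, and (1) proves the claim.

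Scores are nonnegative and $P$ does not depend on $a$. So the claim and (2) give

$$\Pr[C^*\le t\mid a\succeq b]\le\sum_{i\in P\setminus\operatorname{dom}b}\mathbb E[\delta_b(i,a_i)\mid a\succeq b]\le\sum_{i\in P}\frac{c_i}{\theta(b)}\le\frac t{\theta(b)}.$$

**Step 4. $\mathbb E[\Theta]\le4\,\mathrm{OPT}$.**

Partition the event $\{\Theta>2t\}$ according to the first visited node $b$ with $\theta(b)>2t$. Each part has the form $\{a\succeq b\}$. By Step 3, $C^*>t$ holds on at least half of each part, by probability. So $\Pr[\Theta>2t]\le2\Pr[C^*>t]$, and

$$\mathbb E[\Theta]=2\int_0^\infty\Pr[\Theta>2t]\,dt\le4\int_0^\infty\Pr[C^*>t]\,dt=4\,\mathrm{OPT}.$$

Steps 2 and 4 prove the theorem. ∎

## 3. Other bounds from the same proof

The proof used only three properties of the score:

- **(A)** $\delta_b(i,\gamma)\ge u_b(i,\gamma)$.
- **(B)** For each $b$ and unobserved $i$, we have $\delta_b(i,\gamma)\ge1$ for all states $\gamma$ except possibly one.
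- **(C)** On every $a\in S$, the scores collected sum to at most $L$.

In Step 3, take $\sigma^b_i$ to be the exceptional state of (B), or any state if there is none. On observed items take $\sigma_i^b=b_i$. Thus *the greedy algorithm for any score satisfying (A)–(C) has ratio at most $4L$.*

### The bound in terms of $\rho$

Suppose $|\Gamma|\ge2$. For $b$ with $r(b)>0$ and an unobserved item $i$, take the second smallest of the $|\Gamma|$ numbers $u_b(i,\gamma)$. The parameter $\rho\le1$ of [GHKL] is the minimum of these values, and we assume $\rho>0$. *Adaptive Greedy* [GK] picks the item with the largest conditional expected gain in utility per unit cost.

**Corollary 2.** *Adaptive Greedy on $g$ has ratio at most $4H_Q/\rho$.*

*Proof.* It is the greedy algorithm for $\delta=u/\rho$. Properties (A) and (B) are immediate, and Step 1 gives $L=H_Q/\rho$. ∎

### The modified utilities

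Grammel et al. define

$$g_S(b)=Qm-r(b)\,|S_b|,\qquad g_W(b)=QW-r(b)\,w(S_b).$$

Their *Scenario Adaptive Greedy* runs Adaptive Greedy on $g_W$, and finishes arbitrarily if $S_b$ becomes empty.

**Corollary 3.** *Scenario Adaptive Greedy has ratio at most $8H_{QW}$. With $g_S$ in place of $g_W$, its ratio is at most $8H_{Qm}$.*

*Proof.* Let $s(b)$ be $w(S_b)$ or $|S_b|$, respectively. Put $R(b)=r(b)s(b)$ and $b'=b+(i,\gamma)$. The algorithm is the greedy algorithm for

$$\delta_b(i,\gamma)=2\,\big(1-R(b')/R(b)\big).$$

Property (A) holds because $s(b')\le s(b)$. Property (B) holds because $r(b')\le r(b)$, and $s(b')>s(b)/2$ for at most one $\gamma$. The harmonic sum of Step 1, applied to the integer $R$, gives (C) with $L=2H_{QW}$ or $L=2H_{Qm}$. ∎

Adaptive submodularity is not needed.

### Adaptive submodular ranking

The proof also works in the full setting of [NKN]. There, each scenario $j$ has a state vector and its own monotone submodular set function $f_j$, rising from $0$ to $1$. It pays only until $f_j=1$, and every positive marginal gain is at least $\varepsilon$.

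Let $S_b$ be the set of consistent scenarios not yet covered, and condition on $j\in S_b$ in place of $a\succeq b$. With $E=\operatorname{dom}b$, use the relative gain $(f_j(E\cup\{i\})-f_j(E))/(1-f_j(E))$. Extend the optimal tree, at no cost, so that it picks all items on every state vector. Steps 2–4 then apply with $f_j(P)=1$ in place of $g(a|_P)=Q$.

In Step 1 there are still at most $\log_2 m$ halvings. The last relative gain is $1$, every earlier one is at most $\ln(r/r')$, and the last positive residual is at least $\varepsilon$. The ratio is therefore at most $4(1+\ln(1/\varepsilon)+\log_2m)$. This is the bound of [NKN] with $300$ replaced by $4$.

## Appendix. The original Mixed Greedy algorithms

**Proposition 4.** *Mixed Greedy has ratio at most $24(1+\eta^{-1}\ln Q)$, where $\eta=\min(\rho,1/6)$. Scenario Mixed Greedy has ratio at most $24(1+6\ln (Qm))$.*

We keep the division into phases from [CLS, GHKL]. Steps 2–4 replace the long proof of their key lemma, which bounds the cost of one phase.

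**The algorithm.** A phase starts at $b$ with $r=r(b)>0$. Extend $b$ to a realization $\sigma$ by giving each unobserved item a state of least gain at $b$. For a set $U$ of unobserved items, let $f(U)$ be the increase in $g$ when $\sigma|_U$ is added to $b$.

The phase calls Wolsey's algorithm [Wo]. Given a monotone submodular $f$ with $f(\emptyset)=0$ and a budget, that algorithm returns a set within the budget whose value is at least $\alpha$ times the best possible. Here $\alpha=1-e^{-\chi}>1/3$, where $e^\chi=2-\chi$. Mixed Greedy takes $B$ to be the least budget at which the returned value is at least $\alpha r$. Therefore:

1. Some set $A$ of cost at most $B$ has $f(A)\ge r/3$.
2. Every set $U$ with $f(U)=r$ costs at least $B$.

An item is *eligible* if it is unobserved and costs at most $B$. The first stage repeatedly picks the eligible item maximizing $\Pr[a_i\ne\sigma_i\mid\text{observations}]/c_i$. The second stage repeatedly picks the eligible item with the largest marginal $f$-value per unit cost. Each stage ends when it has spent at least $B$ or no eligible item remains, so each costs at most $2B$. The phase ends after the second stage, or as soon as it sees a *deviation* $a_i\ne\sigma_i$.

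**The number of phases.** A phase with a deviation gains at least $\rho r$, by monotonicity. Suppose a phase picks the set $Y$ with no deviation. If $A\subseteq Y$, it gains at least $r/3$. Otherwise the second stage spent at least $B$. By submodularity, each of its picks gained at least $(f(A)-f(Y))/B$ per unit cost. So $f(Y)\ge f(A)-f(Y)$, and $f(Y)\ge r/6$.

Every phase thus multiplies the residual by at most $1-\eta$. Hence there are at most $1+\eta^{-1}\ln Q$ phases.

**The cost of one phase.** Condition throughout on $a\succeq b$. Give a first-stage node $v$ that picks $i$ the price

$$\theta(v)=c_i\big/\Pr[a_i\ne\sigma_i\mid a\succeq v]\in(0,\infty].$$

Let $\Theta$ be the largest such price in the phase, capped at $2B$.

For $t<B$, define $P$ from $\sigma$ as in Step 3. By property 2, $g(\sigma|_P)<Q$. So every $a\succeq v$ with $C^*(a)\le t$ differs from $\sigma$ at some item of $P$, and that item is eligible at $v$. A union bound gives $\Pr[C^*\le t\mid a\succeq v]\le t/\theta(v)$. Since $\Theta\le2B$, Step 4 needs only $t<B$, and it gives $\mathbb E[\Theta]\le4\,\mathbb E[C^*]$.

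A phase has at most one deviation. As in Step 2, the first-stage nodes of price at most $2B$ therefore have expected total cost at most $\mathbb E[\Theta]$. If a node of higher price is visited, then $\Theta=2B$, so these nodes cost at most $\Theta$ in total. The first stage thus has expected cost at most $8\,\mathbb E[C^*]$.

The second stage picks an item only if the first spent at least $B$, so it costs at most twice as much as the first. Restoring the conditioning, the phase has expected cost at most $24\,\mathbb E[C^*\mid a\succeq b]$.

**Summing.** For each $k$, the possible starting points $b$ of the $k$-th phase define disjoint events. The $k$-th phase therefore contributes at most $24\,\mathrm{OPT}$, which proves the first bound.

**Scenario Mixed Greedy.** This algorithm runs Mixed Greedy on $g_S$ and then finishes covering $g$ arbitrarily. With $s(b)=|S_b|$ and $b'=b+(i,\gamma)$,

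$$g_S(b')-g_S(b)=r(b)\,\big(s(b)-s(b')\big)+s(b')\,\big(r(b)-r(b')\big).$$

All four factors are nonnegative and do not increase when $b$ is extended. So $g_S$ is monotone and submodular, with goal value $Qm$. Its parameter $\rho$ is at least $1/2$, by property (B) in Corollary 3. Every strategy covering $g$ covers $g_S$, and on $a\in S$ covering $g_S$ also covers $g$. The first bound applied to $g_S$ gives the second. ∎
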